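\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\title{Point visibility graphs with clique number four\\ have bounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of points in the plane with no five mutually visible points is either covered by a
bounded number of lines, or is projectively equivalent to a set of integer points and points at
infinity on which parity gives a proper colouring of the integer points. It follows that point
visibility graphs with clique number at most four have bounded chromatic number, which answers
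a question left open by Pfender and by Diwan and Roy.
\end{abstract}

\section{Introduction}

Visibility graphs record which pairs in a family of geometric objects can be joined by an
unobstructed segment. A basic question about any class of such graphs is whether the geometry
prevents a graph without large cliques from needing many colours. We study this question for
finite sets of points.

Let $P$ be a finite set of points in the plane. Two points $p$ and $q$ of $P$ are \emph{visible}
to each other, or \emph{see} each other, if the open segment $pq$ contains no point of $P$.
Otherwise they are \emph{invisible}, and every point of $P$ on that open segment is a
\emph{blocker} of the pair. The \emph{point visibility graph} (PVG) of $P$ has vertex set $P$,
and its edges are the visible pairs. We write $\omega$ for its clique number and $\chi$ for its
chromatic number.

K\'ara, P\'or and Wood \cite{kpw} asked whether $\chi$ is bounded by a function of $\omega$ for
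PVGs. They proved that $\chi=\omega$ when $\omega\le 3$. They also observed that the integer
lattice has $\omega=\chi=4$, where a point is coloured by the parities of its two coordinates,
and they found a point set with $\omega=4$ and $\chi=5$. Pfender \cite{pfender} showed that
$\chi$ is unbounded for $\omega=6$, and left open the cases $\omega=4$ and $\omega=5$. The survey
of Ghosh and Goswami \cite{gg} lists the problem of proving that $\omega\le4$ implies
$\chi\le5$. Diwan and Roy \cite{dr} refuted this bound by a set on three lines with $\omega=4$
and $\chi=6$, and singled out the boundedness of $\chi$ for $\omega=4$ as the main remaining
question.

A set with $\omega\le4$ has no \emph{empty pentagon}, that is, no five points in strictly convex
position whose convex hull contains no other point of the set. Eppstein \cite{epp} described
several families without empty pentagons, among them convex parts of the lattice and their
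projective images. Abel et al.\ \cite{abel} proved that a large set without empty pentagons has
many collinear points, and Bar\'at et al.\ \cite{barat} gave a quadratic bound. The absence of
empty pentagons does not by itself bound $\chi$, since Cibulka, Kyn\v{c}l and Valtr \cite{ckv}
constructed such sets with arbitrarily large $\omega$. Recently, Sarkar \cite{sarkar} gave a
proof of the big-line-big-clique conjecture, which says that a large set with bounded $\omega$
has many collinear points. This places no restriction on sets that do have long lines.

In this paper, we show that PVGs with $\omega\le4$ have bounded chromatic number. We deduce
this from a structure theorem: if such a point set is not covered by a bounded number of lines,
then it is essentially a part of the lattice, and six colours suffice.
In Section~\ref{seclayer}, we show that one long line forces a sequence of further long lines,
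which we call a \emph{layering}.
In Section~\ref{consgrid}, we count blockers in a layering to find a \emph{grid}, and in
Section~\ref{unqgrid} we show that a grid is a projective image of a square of the lattice.
In Sections~\ref{secsieve} and \ref{secfull}, we prove some lemmas on lattice points.
In Section~\ref{secext}, we use them to add the remaining points to the grid one at a time, and
show that each is forced into a lattice position or onto the line at infinity.
In Section~\ref{seccol}, we state and prove the two theorems.
Section~\ref{secconcl} contains some remarks.

\section{Layerings}\label{seclayer}

From now on, $P$ is a finite set in the plane with no five mutually visible points. A subset $Q$
of $P$ is an \emph{island} if $P\cap\conv(Q)=Q$. All blockers of a pair of points of an island
belong to the island. A \emph{run} is a set of consecutive points of $P$ on a line. A point
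\emph{faces} an edge $e$ of a convex polygon if it lies in the open half-plane that is bounded
by the line of $e$ and misses the polygon. A point outside the polygon faces at least one edge,
and the edges that it faces are consecutive.

A \emph{layering of depth $t$} consists of the following objects.
\begin{enumerate}[(i)]
\item A line $L_0$, the set $E_0=P\cap L_0$, and the set $Q_0$ of all points of $P$ strictly on
one side of $L_0$.
\item For $1\le j\le t$, an edge $e_j$ of the polygon $\conv(Q_{j-1})$, where $Q_{j-1}$ is
required to be non-collinear. We denote the line of $e_j$ by $L_j$, and put $E_j=P\cap e_j$ and
$Q_j=Q_{j-1}\setminus E_j$.
\item A run $S\subseteq E_0$, called the \emph{base}, such that for $1\le j\le t$ every point of
$S$ faces $e_j$ and no other edge of $\conv(Q_{j-1})$.
\end{enumerate}
Observe that for $0\le j\le t$, both $Q_j$ and $E_j\cup Q_j$ are islands, and $L_j$ misses
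$\conv(Q_j)$.

The points that face only a given edge form a convex set. So the condition in (iii) holds for
every point $x\in\conv(S)$. If $y\in Q_t$, the segment from $x$ to $y$ therefore enters
$\conv(Q_{j-1})$ through $e_j$. Hence it crosses $e_1,\ldots,e_t$ at distinct points and in this
order.

\subsection{Blockers in a layering}

The next two lemmas find five mutually visible points by choosing a point nearest to a line, as
is usual in the study of empty polygons.

\begin{lemma}\label{corner}
In a layering, let $Q_i$ be non-collinear and let $c$ be a vertex of $\conv(Q_i)$. Then at most
three points of $E_i$ face both edges at $c$.
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the points of $Q_i$ next to $c$ on these two edges. Choose affine coordinates
with $c=(0,0)$, $a=(1,0)$ and $b=(0,1)$, so that $Q_i$ lies in the closed positive quadrant. Let
$d$ be a point of $Q_i$ in the triangle $cab$ with least positive second coordinate. Then $c$,
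$a$ and $d$ are mutually visible.

The points of $E_i$ that face both edges are those in the open negative quadrant, and they form
a run. Each such point $x$ sees $c$ and $a$. Both coordinates increase strictly from $x$ to $d$.
So a blocker of $x$ and $d$, which must belong to $Q_i$, lies in the triangle $cab$, has second
coordinate $0$, and has first coordinate less than $1$. It can only be $c$. Thus at most one
point of the run does not see $d$. If the run has at least four points, then two consecutive
ones see $d$, and together with $c$, $a$ and $d$ they give five mutually visible points.
\end{proof}

\begin{lemma}\label{half}
In a layering of depth $t$, let $T$ be a triangle with a vertex $y\in Q_t$ whose opposite side
lies in $\conv(S)$. Then $|T\cap E_j|\ge\lfloor |T\cap E_{j-1}|/2\rfloor$ for $1\le j\le t$.
\end{lemma}
\begin{proof}
Let $u$ and $u'$ be consecutive points of $T\cap E_{j-1}$. Both face $e_j$, and the segments
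$uy$ and $u'y$ cross $e_j$. It suffices to show that the closed interval between the two
crossings contains a point of $E_j$, since disjoint pairs give disjoint intervals.

Suppose that it does not. Then both crossings lie strictly between two consecutive points $z$
and $z'$ of $E_j$. A point of $P$ in $\conv\{u,u',z,z'\}$ belongs either to $E_{j-1}$, and then
lies on $uu'$, or to $Q_{j-1}$, and then lies on $zz'$. So this convex quadrilateral contains no
point of $P$ except its vertices. Among the points of $P\setminus L_j$ in the triangle $zz'y$,
let $y'$ be one nearest to $L_j$. The triangle $zz'y'$ also contains no point of $P$ except its
vertices. Since $y$ lies strictly inside the angles $zuz'$ and $zu'z'$, so does $y'$. Hence
$uy'$ and $u'y'$ cross the open segment $zz'$ and stay within the quadrilateral and the
triangle. The points $u,u',z,z',y'$ are therefore mutually visible, a contradiction.
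\end{proof}

\subsection{Construction of a layering}

We use the theorem of Bar\'at et al.\ \cite{barat}: \emph{every finite set of at least
$328\ell^2$ points in the plane contains $\ell$ collinear points or an empty pentagon.}

\begin{lemma}\label{layering}
For all positive integers $t$ and $n$ there is a number $C$ such that, if $P$ is not covered by
$C$ lines, then $P$ has a layering of depth $t$ with $|S|\ge n$ and $Q_t\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $\ell=2^t(n+2^{t+3})$ and $C=328\ell^2$. The vertices of an empty pentagon are mutually
visible, so some line $L_0$ contains at least $\ell$ points of $P$. As $C\ge 2t+1$, the set $Q_0$
of points on one of its sides is not covered by $t$ lines. Thus, however the edges are chosen,
$Q_i$ is non-collinear for $i<t$, and $Q_t$ is non-empty. We start at depth $0$ with $S=E_0$.

Suppose that we have a layering of depth $i<t$ with base $S$. Let $c$ be a vertex of
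$\conv(Q_i)$, and let $S'$ be the set of points of $S$ that face both edges at $c$. Every point
of $\conv(S'\cup\{c\})$ other than $c$ faces both these edges. By Lemmas~\ref{corner} and
\ref{half}, we get $\lfloor|S'|/2^i\rfloor\le3$, and so $|S'|<2^{i+2}$.

Let $e_{i+1}$ be an edge of $\conv(Q_i)$ faced by a median point of $S$. A half-plane containing
this point contains at least half of $S$, so at least $|S|/2$ points of $S$ face $e_{i+1}$. If
one of them faces another edge as well, then it faces both edges at an endpoint of $e_{i+1}$.
Hence at least $|S|/2-2^{i+3}$ points of $S$ face only $e_{i+1}$. They form a run, which we take
as the new base. In this step, $|S|+2^{t+3}$ retains at least half of its value. After $t$ steps,
$|S|\ge \ell/2^t-2^{t+3}=n$.
\end{proof}

\section{Grids}\label{secgrid}

Let $N\ge6$ be an even integer. An \emph{$N$-grid} is an island that consists of distinct points
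$z(x,j)$, for integers $0\le x,j\le N$, with the following properties.
\begin{enumerate}[(a)]
\item The points $z(0,j),\ldots,z(N,j)$ lie in this order on a line $M_j$, which contains no
other point of the grid.
\item If $0<j<N$ and $x\equiv x'\pmod 2$, then $z(\frac{x+x'}{2},j)$ lies between $z(x,j-1)$ and
$z(x',j+1)$.
\end{enumerate}

\subsection{Construction of a grid}\label{consgrid}

Each layer has to supply blockers for the two layers next to it. We show that this makes the
sizes of the layers almost concave. A long concave sequence of positive numbers is nearly linear
in the middle, so there are places where no layer has a point to spare. A grid is found at such
a place.

\begin{lemma}\label{grid}
For every even $N\ge6$ there is a number $C$ such that, if $P$ is not covered by $C$ lines, then
$P$ contains an $N$-grid.
\end{lemma}
\begin{proof}
Put $B=3N^2$, $D=2^NB$, $h=8D$ and $t=3h$. By Lemma~\ref{layering}, we may take a layering of
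depth $t$ with $|S|\ge 6h^22^t$, and a point $y\in Q_t$. Let $T=\conv(S\cup\{y\})$,
$S_j=T\cap E_j$ and $n_j=|S_j|$. By Lemma~\ref{half}, $n_j\ge 6h^2$ for $0\le j\le t$. The
segments $T\cap L_0,\ldots,T\cap L_t$ are disjoint, and join the two sides of $T$ at $y$. No point
of $P$ lies in $T$ strictly between two consecutive ones. In particular, every point of $S_j$
sees every point of $S_{j+1}$. We use the words left and right for the angular order around $y$,
and number the points of each $S_j$ from left to right, starting with $1$.

First we count blockers. Let $0<j<t$. The segment from point $p$ of $S_{j-1}$ to point $r$ of
$S_{j+1}$ crosses $L_j$ at some point $c$. Define
\[
\rho_j(p,r)=\begin{cases}
2s-1 & \text{if $c$ is point $s$ of $S_j$,}\\
2s & \text{if $c\notin S_j$ and exactly $s$ points of $S_j$ are to the left of $c$.}
\end{cases}
\]
When $p$ or $r$ increases by one, $c$ moves strictly to the right. If $\rho_j$ does not change,
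then neither of the two crossings belongs to $P$. In that case a point of one of $S_{j-1}$ and
$S_{j+1}$ sees two consecutive points of the other. These three points and any two consecutive
points of $S_j$ are mutually visible, which is impossible. Hence
\[
g_j(p,r)=\rho_j(p,r)-p-r
\]
is non-decreasing in both $p$ and $r$. Its values lie between $-2$ and
$2n_j-n_{j-1}-n_{j+1}$. So its largest and smallest values differ by at most
\[
\gamma_j=2n_j-n_{j-1}-n_{j+1}+2,
\]
and in particular $\gamma_j\ge0$. The positive numbers $m_j=n_j+j(t-j)$ satisfy
$2m_j-m_{j-1}-m_{j+1}=\gamma_j$, so they form a concave sequence. Therefore $m_{2h}\le2m_h$, and
\begin{equation}\label{curv}
\sum_{j=h}^{2h}\gamma_j=(m_h-m_{h-1})+(m_{2h}-m_{2h+1})\le\frac{m_h}{h}+\frac{m_{2h}}{h}
\le\frac{3(n_h+2h^2)}{h}\le\frac{4n_h}{h}=\frac{n_h}{2D}.
\end{equation}

Next we find a place where the functions $g_j$ are constant. Let $R_k$ be the ray from $y$
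through point $k$ of $S_h$, and let $p_j(k)$ be the number of points of $S_j$ on or to the left
of $R_k$. By Lemma~\ref{half}, the part of $T$ spanned by $D$ consecutive rays contains at least
$D/2^N=B$ points of $S_j$, for $h\le j\le h+N$. For these $j$ we thus have $p_j(D)\ge B$ and
$p_j(k+D)\ge p_j(k)+B$. Consider the integer
\[
\sum_{h<j<h+N} g_j\bigl(p_{j-1}(k),p_{j+1}(k)\bigr)
\]
for $k=D,2D,\ldots,\lfloor n_h/D\rfloor D$. Each term is non-decreasing in $k$, and by
\eqref{curv} the total increase is at most $n_h/(2D)$. This is less than the number
$\lfloor n_h/D\rfloor-1$ of steps. So there is a $k$ such that no term changes between $k$ and
$k+D$.

For $h\le j\le h+N$, renumber $S_j$ so that its point $p_j(k)$ gets the number $0$, and subtract
$2p_j(k)$ from $\rho_j$ accordingly. By monotonicity, for $h<j<h+N$ there is an integer
$\varepsilon_j$ with
\[
\rho_j(p,r)=p+r+\varepsilon_j-1\qquad\text{for all } 0\le p,r\le B.
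\]
The points numbered $0$ lie on or to the left of $R_k$, and those numbered $1$ lie to its right.
So $\rho_j(0,0)\le0\le\rho_j(1,1)$, which gives $|\varepsilon_j|\le1$. Put $o_h=o_{h+1}=N^2$, and
$o_{j+1}=2o_j-o_{j-1}-\varepsilon_j$ for $h<j<h+N$. Then $0\le o_j\le2N^2$ for
$h\le j\le h+N$. For $0\le x,i\le N$, let $z(x,i)$ be point $o_{h+i}+x$ of $S_{h+i}$.

Property (a) is clear. Property (b) holds because
\[
\rho_j(o_{j-1}+x,\;o_{j+1}+x')=2\Bigl(o_j+\frac{x+x'}{2}\Bigr)-1 .
\]
By (b), the points $z(0,i)$ are collinear, and so are the points $z(N,i)$. Hence the convex hull
of the grid is a quadrilateral in $T$ that meets $L_{h+i}$ in the segment $z(0,i)z(N,i)$. Each
row of the grid is a run, and there are no points of $P$ between the rows. So the grid is an
island.
\end{proof}

\subsection{Uniqueness of a grid}\label{unqgrid}

The proof of the following lemma uses the classical description of collinear triples on three
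lines by addition or by multiplication.

\begin{lemma}\label{proj}
For every $N$-grid there is a projective transformation that maps each $z(x,j)$ to $(x,j)$.
\end{lemma}
\begin{proof}
Let $\pi_j$ be the unique projectivity of $M_j$ that maps $z(x,j)$ to $z(x+2,j)$ for $x=0,2,4$.
We claim that for any three consecutive lines of the grid, one of which is $M_j$, the fixed
points of $\pi_j$ are exactly the intersections of $M_j$ with the other two lines. We write
$a_x$, $b_x$ and $c_x$ for the coordinates of the grid points on the three lines, in order.

\textbf{Case 1:} The three lines are concurrent. Map them to horizontal lines at heights $0$, $1$
and $2$, and use abscissas as coordinates. Then $a_x+c_{x'}=2b_{(x+x')/2}$, and so
$a_{x+2}-a_x=c_{x'+2}-c_{x'}$ for even $x$ and $x'$. Hence, on even indices, the three sequences
are arithmetic progressions with a common non-zero difference. Since $N$ is even, $b_x$ is in fact
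an arithmetic progression on all indices. On each line, $\pi_j$ is a non-trivial translation,
and it fixes only the common point.

\textbf{Case 2:} The three lines are not concurrent. By the theorem of Menelaus, each line has a
projective coordinate, equal to $0$ and $\infty$ at its intersections with the other two, such
that property (b) reads $a_xc_{x'}=b_{(x+x')/2}$. As in Case 1, the three sequences are geometric
progressions on even indices. On each line, $\pi_j$ is multiplication by a constant other than
$1$, and it fixes only $0$ and $\infty$. This proves the claim.

Suppose that $M_{j-1}$, $M_j$ and $M_{j+1}$ are not concurrent, where $j\in\{1,2\}$. Apply the
claim to these lines and to $M_j$, $M_{j+1}$ and $M_{j+2}$. Comparing the fixed points of $\pi_j$
shows that $M_{j+2}$ contains $M_{j-1}\cap M_j$. Comparing those of $\pi_{j+1}$ shows that it
contains $M_{j-1}\cap M_{j+1}$. Then $M_{j+2}=M_{j-1}$, a contradiction.

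So $M_0,M_1,M_2,M_3$ are concurrent. Use the coordinates of Case 1 for $M_0,M_1,M_2$. Each of
$M_1$ and $M_2$ is the middle line of a concurrent triple, so $b_x$ and $c_x$ are arithmetic
progressions on all indices. They have the same difference, and so does $a_x=2b_x-c_x$. After an
affine map, $z(x,j)=(x,j)$ for $j\le2$. Finally, choose $\eta=\pm1$ with $0\le x+2\eta\le N$. The
point $z(x,j+1)$ lies on the line through $z(x,j-1)$ and $z(x,j)$, and on the line through
$z(x+2\eta,j-1)$ and $z(x+\eta,j)$. The lemma follows by induction on $j$.
\end{proof}

\section{Lattice islands}\label{seclattice}

In this section, $N$ is an even absolute constant, large enough for the finitely many estimates
below to hold for all $w\ge N$. Up to Section~\ref{seccol}, we assume that $P$ contains an
$N$-grid.

Represent the transformation of Lemma~\ref{proj} by an invertible linear map $A$ of $\R^3$. For a
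point $p$ of the plane, write $A(p,1)=(u(p),\lambda(p))$, where $u(p)\in\R^2$ and
$\lambda(p)\in\R$. Consider three consecutive points in a row or column of the grid. The vector
$A(p,1)$ of the middle point is a positive combination of those of the other two, and its image
$(x,j)$ is the midpoint of their images. So $\lambda$ has the same sign at all three. Replacing
$A$ by $-A$ if necessary, we may assume that $\lambda>0$ on the grid.

Partition $P$ into $P^+$, $P^0$ and $P^-$ according to the sign of $\lambda$. The set $P^+$ is an
island, and $P^0$ lies on a line. The map $p\mapsto u(p)/\lambda(p)$ preserves segments in the
region $\lambda>0$. We identify $P^+$ with its image, which changes neither its visibilities nor
its islands. The grid is now $\{0,\ldots,N\}^2$.

The points of $\Z^2$ are called \emph{lattice points}. Two of them are \emph{congruent} if their
difference lies in $2\Z^2$. An integer vector is \emph{primitive} if its coordinates are coprime.
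Let $J\subseteq P^+$ be an island containing the grid, and let $K=\conv(J)$. We call $J$ a
\emph{lattice island} if it has the following properties.
\begin{enumerate}[(L1)]
\item Every point of $J$ is a lattice point.
\item Any two distinct congruent points of $J$ have a blocker in $J$.
\item For some $o\in K$, every lattice point of $\frac12(o+K)$ belongs to $J$.
\end{enumerate}
The grid is a lattice island. The three properties are preserved by \emph{unimodular} changes of
coordinates, that is, by affine maps that take $\Z^2$ onto itself. Whenever we make such a change,
we compose $A$ with it. Our aim is to show that $P^+$ is a lattice island and that $P^-$ is empty.

\subsection{Sieving the points of a row}\label{secsieve}

We begin with a standard case of Legendre's sieve.

\begin{lemma}\label{sieve}
Let $w\ge N$, and let $b$ be an integer with $1\le|b|\le w^3$. For each prime $p$ dividing $b$,
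forbid at most $\min(4,p-1)$ residue classes modulo $p$. Then among any $\lfloor\sqrt w\rfloor$
consecutive integers there is one that lies in no forbidden class.
\end{lemma}
\begin{proof}
Let $b$ have $k$ distinct prime factors, and let $\nu_p$ classes be forbidden modulo $p$. By
inclusion and exclusion, the number of allowed integers among $X$ consecutive ones is greater than
\[
X\prod_{p\mid b}\Bigl(1-\frac{\nu_p}{p}\Bigr)-\prod_{p\mid b}(1+\nu_p)\ \ge\ X5^{-k}-5^k .
\]
Since $k!\le w^3$, we have $k=o(\log w)$. So $25^k\le\lfloor\sqrt w\rfloor$ for large $w$.
\end{proof}

The next lemma will be applied to the directions from a point to the lattice points of a row.

\begin{lemma}\label{slopes}
Let $w\ge N$ and $d\le w$. Let $\sigma(x)=\sigma_0+\tau x$ with $\sigma_0,\tau\in\R$, and let $I$
be a set of at least $5\sqrt w$ consecutive integers. Suppose that whenever $x,x+1\in I$, at
least one of $\sigma(x)$ and $\sigma(x+1)$ is rational with denominator at most $d$. Then
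$\sigma_0$ and $\tau$ are rational and have a common denominator $b\le2d$.
\end{lemma}
\begin{proof}
There are $x,x'\in I$ with $1\le x'-x\le2$ such that both $\sigma(x)$ and $\sigma(x')$ have
denominator at most $d$. So $\sigma_0$ and $\tau$ are rational, and their least common
denominator $b$ is at most $2d^2$. Write $\sigma(x)=(\alpha+ax)/b$, where $\gcd(\alpha,a,b)=1$.

A prime $p$ dividing $b$ divides $\alpha+ax$ for at most one class of $x$ modulo $p$. If $b$ is
even, then also $4$ divides $\alpha+ax$ for at most one class of $x$ modulo $4$. In that case we
fix a class of $x$ modulo $4$ for which neither $\alpha+ax$ nor $\alpha+a(x+1)$ is divisible
by~$4$. If $b$ is odd, we fix any class modulo $4$. Write the members of this class as $x=4x''+r$,
and apply Lemma~\ref{sieve} to $x''$, with at most two forbidden classes for each odd prime. We
get $x,x+1\in I$ such that no odd prime factor of $b$ divides $\alpha+ax$ or $\alpha+a(x+1)$. In
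lowest terms, both $\sigma(x)$ and $\sigma(x+1)$ then have denominator at least $b/2$. Hence
$b/2\le d$.
\end{proof}

\subsection{Full squares}\label{secfull}

The \emph{height} of a bounded set is the length of the range of its second coordinate. We write
$\Box(a,r)=a+[-r,r]^2$. Such a square is \emph{full} for $J$ if all its lattice points belong
to~$J$.

\begin{lemma}\label{width}
Let $J$ be a lattice island. After a unimodular change of coordinates, $J$ has height $w\ge N$,
and $\Box(o,w/50)$ is full for some $o\in\conv(J)$.
\end{lemma}
\begin{proof}
Let $K=\conv(J)$, and let $w$ be the lattice width of $K$, that is, the least length of the range
on $K$ of a non-zero linear form with integer coefficients. Since $K$ contains the grid,
$w\ge N$. Choose coordinates $(x_1,x_2)$ in which the minimum is attained by $x_2$. Let $f$ be a
segment from a lowest to a highest point of $K$. After an integer shear, $x_1-\kappa x_2$ is
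constant on $f$ for some $\kappa$ with $|\kappa|\le1/2$.

The range of $x_1$ on $K$ has length at least $w$, so that of $x_1-\kappa x_2$ has length at
least $w/2$. Thus some point of $K$ is at horizontal distance at least $w/4$ from $f$. The
triangle spanned by this point and $f$ contains a parallelogram of height $w/2$ with two sides
parallel to $f$ and two horizontal sides of length $w/8$. As $|\kappa|\le1/2$, this parallelogram
contains an axis-parallel square of side $w/12$. By (L3), $K$ contains a full square of side
$w/24$.
\end{proof}

We now show that a full square spreads through most of the convex hull. The dyadic step of the
proof is the usual one for approximately midpoint-convex functions (see \cite{nn}).

\begin{lemma}\label{fill}
Let $w\ge N$. Let $J\subseteq\Z^2$ be a finite set of height at most $3w$ that satisfies
\textup{(L2)}, and let $K=\conv(J)$. Suppose that $\Box(o,w/50)$ is full for some $o\in K$. Then
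$\Box(a,w/1600)$ is full for every $a\in\frac1{16}o+\frac{15}{16}K$.
\end{lemma}
\begin{proof}
By (L2), we have the following rule.
\begin{equation}\label{mid}
\text{If $p\in\Z^2$, $v$ is primitive and $p+v,\,p-v\in J$, then $p\in J$.}
\end{equation}
Put $\delta=\sqrt w$. In the following three steps, $a,a'\in K$ and $2\delta\le r,r'\le w/50$.

\textbf{Step 1:} If $\Box(a,r)$ and $\Box(a',r')$ are full, then so is
$\Box(\frac{a+a'}2,\frac{r+r'}2-\delta)$.

Write a lattice point of the last square as $p=(c+c')/2$, with $c\in\Box(a,r-\delta)$ and
$c'\in\Box(a',r'-\delta)$. Choose a non-zero integer $v_2$ within distance $1$ of the second
coordinate of $(c-c')/2$. Then $|v_2|\le2w$. By Lemma~\ref{sieve}, some integer $v_1$ within
distance $\delta$ of the first coordinate is coprime to $v_2$. For $v=(v_1,v_2)$ we have
$p+v\in\Box(a,r)$ and $p-v\in\Box(a',r')$. So $p\in J$ by \eqref{mid}.

\textbf{Step 2:} If $\Box(a,r)$ is full and $q\in J$, then $\Box(\frac{a+q}2,\frac r2-\delta)$ is
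full.

Let $p'$ be a lattice point of $\Box(\frac{a+q}2,\frac r2)$ such that $p'-q$ is primitive. Then
$2p'-q\in\Box(a,r)$, and so $p'\in J$ by \eqref{mid}. Now let $p$ be any lattice point of
$\Box(\frac{a+q}2,\frac r2-\delta)$, and write $p-q=(x,h)$, where $|h|\le2w$. By \eqref{mid} again,
it suffices to find $v\in[-\delta,\delta]^2$ such that $v$, $p+v-q$ and $p-v-q$ are primitive.
If $|h|\ne1$, take $v=(s,1)$, where $s\not\equiv-x$ modulo each prime factor of $h+1$, and
$s\not\equiv x$ modulo each prime factor of $h-1$. Only the prime $2$ can divide both numbers,
and for it the two conditions agree. So Lemma~\ref{sieve} provides $s$. If $|h|=1$, take
$v=(s,3)$, where $s\in\{1,2\}$ and $x+s$ is odd.

\textbf{Step 3:} If $r\ge4\delta$ and $\Box(a,r)$ and $\Box(a',r)$ are full, then
$\Box(c,r-3\delta)$ is full for every point $c$ of the segment $aa'$.

First let $c=a+i2^{-k}(a'-a)$, for integers $0\le i\le2^k$. We show by induction on $k$ that
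$\Box(c,r-2\delta)$ is full. This is clear for $k=0$. For $k\ge1$, the point $c$ is the midpoint
of $a$ or $a'$ and a point of the same form with $k-1$ in place of $k$. Step 1 then gives the
radius $\frac12(r+r-2\delta)-\delta=r-2\delta$. These points are dense in the segment, and Step 3
follows.

For each $q\in J$, apply Step 2 four times, starting from $\Box(o,w/50)$. This shows that
$\Box(\frac1{16}o+\frac{15}{16}q,\ w/800-2\delta)$ is full. Every point $a$ of
$\frac1{16}o+\frac{15}{16}K$ is a convex combination of three of these centres. Two rounds of
Step 3 show that $\Box(a,w/800-8\delta)$ is full. For large $w$, this radius is at least $w/1600$.
\end{proof}

\subsection{Extension of a lattice island}\label{secext}

We use the following observation. In a full square of a lattice island, take two consecutive
lattice points in one row, and any two consecutive lattice points in the next row. Their
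differences are primitive, so these four points are mutually visible, and no further point $q$ of
$P$ sees all of them. Hence, \emph{in one of any two adjacent rows of the square, $q$ does not see
two consecutive points.}

Points have been added one at a time to a convex subset by Diwan and Roy \cite{dr} to extend a
colouring, and by Sarkar \cite{sarkar} to extend infinitesimal rigidity. Here it is the lattice
that is extended.

\begin{lemma}\label{extend}
Let $J$ be a lattice island, and let $q\in P^+\setminus J$ be such that $J'=J\cup\{q\}$ is an
island. Then $J'$ is a lattice island.
\end{lemma}
\begin{proof}
Take the coordinates, the height $w$ and the full square $F=\Box(o,w/50)$ given by
Lemma~\ref{width}. Write $q=(q_1,q_2)$.

Consider (L1). By the observation, $F$ has a row $j\ne q_2$ in which $q$ does not see two
consecutive points. Put $h=q_2-j$ and $\sigma(x)=(q_1-x)/h$. Let $d$ be the largest integer with
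$d\le w$ and $d<|h|$. A blocker of $(x,j)$ and $q$ belongs to $J$, so it is a lattice point $i$
rows away from row $j$, where $1\le i\le d$. Then $i\sigma(x)$ is an integer. By
Lemma~\ref{slopes}, $q_1/h$ and $1/h$ have a common denominator $b\le2d<2|h|$. So $b/h$ is a
non-zero integer of absolute value less than $2$, which means that $h=\pm b$. Hence $q_2=j+h$ and
$q_1=\pm b\cdot(q_1/h)$ are integers. Moreover $|h|\le2w$, so $J'$ has height at most $3w$.

Consider (L2). Suppose that $q$ sees a congruent point $y=(y_1,y_2)$ of $J$. Choose rows $j$ and
$j+1$ of $F$ with $j\equiv q_2+1\pmod 6$ and $j+1\ne y_2$. Neither row contains $q$ or $y$. Call a
lattice point \emph{good} if its differences with both $q$ and $y$ are primitive. The requirement
that $(x,j)$ and $(x+1,j)$ be good forbids at most four classes of $x$ modulo each prime factor of
$(j-q_2)(j-y_2)$. This product is odd. At most two classes are forbidden modulo $3$, since $3$
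does not divide $j-q_2$. The requirement that $(x',j+1)$ be good forbids at most two classes of
$x'$ modulo each prime factor of $(j+1-q_2)(j+1-y_2)$. Only one class is forbidden modulo $2$,
since $q_1\equiv y_1\pmod2$. Both products have absolute value at most $9w^2$. By
Lemma~\ref{sieve}, $F$ contains good points $(x,j)$, $(x+1,j)$ and $(x',j+1)$. As $J'$ is an island
of lattice points, these three points, $q$ and $y$ are mutually visible, a contradiction.

Consider (L3). Let $K'=\conv(J')$. Lemma~\ref{fill} now applies to $J'$. So $J'$ contains all
lattice points of $\frac1{16}o+\frac{15}{16}K'$, and this set contains $\frac12(o+K')$.
\end{proof}

\begin{lemma}\label{plus}
$P^+$ is a lattice island.
\end{lemma}
\begin{proof}
Let $J$ be a maximal lattice island. If $J\ne P^+$, choose $q\in P^+\setminus J$ such that
$\conv(J\cup\{q\})$ is minimal under inclusion. Then $J\cup\{q\}$ is an island, and
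Lemma~\ref{extend} contradicts the maximality of $J$.
\end{proof}

\begin{lemma}\label{minus}
$P^-$ is empty.
\end{lemma}
\begin{proof}
Suppose not, and choose $q\in P^-$ with $\lambda(q)$ as large as possible. Since $\lambda$ is an
affine function on the original plane, every blocker of $q$ and a point of $P^+$ lies in
$P^+\cup P^0$. Take the coordinates of Lemma~\ref{width} for $J=P^+$, with the lowest row of $P^+$
numbered $0$ and the highest numbered $w$. Let
$\bar q=(\bar q_1,\bar q_2)=u(q)/\lambda(q)$. After a reflection if necessary,
$\bar q_2\le w/2$. By Lemma~\ref{fill}, there is a full square $F=\Box(a,w/1600)$ whose centre has
second coordinate at least $15w/16$. Every row $j$ of $F$ satisfies $j\ge7w/8$.

Call a direction \emph{short} if it is the direction of an integer vector whose second coordinate
lies between $1$ and $w/8$. If an upward ray from a lattice point of $F$ contains another point of
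$P^+$, then its direction is short.

Let $m\in P^0$ be such that $u(m)$ has positive second coordinate. In our coordinates, the segment
from a point $y\in P^+$ to $m$ is the ray from $y$ in the direction $u(m)$, and all blockers of
the pair lie in $P^+$. The point $m$ does not see all four corners of a unit lattice square in
$F$. So the direction $u(m)$ is short.

Now let $y$ be a lattice point of $F$ that does not see $q$. The points between $y$ and $q$ are
represented, up to positive multiples, by the vectors $(y,1)-\mu(\bar q,1)$ with $\mu>0$. Those
with $\mu<1$ form the ray from $y$ in the upward direction $y-\bar q$. The one with $\mu=1$ has
$\lambda=0$, and its vector $u$ has the direction $y-\bar q$. So, whether the blocker lies in
$P^+$ or in $P^0$, the direction $y-\bar q$ is short.

Take a row $j$ of $F$ in which $q$ does not see two consecutive points, and put
$h=j-\bar q_2\ge3w/8$. Apply Lemma~\ref{slopes} with $\sigma(x)=(x-\bar q_1)/h$ and $d=w/8$. It
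gives a positive integer $b\le w/4$ such that $b/h$ is an integer. This is impossible, because
$0<b/h<1$.
\end{proof}

\subsection{Colouring the point set}\label{seccol}

We can now describe the point sets with clique number at most four.

\begin{theorem}\label{structure}
There is an absolute constant $C$ such that every finite set $P$ in the plane with no five
mutually visible points has at least one of the following properties.
\begin{enumerate}[(a)]
\item $P$ is covered by $C$ lines.
\item Some projective transformation maps every point of $P$ to a point of $\Z^2$ or to a point
at infinity, in such a way that any two points whose images lie in $\Z^2$ and are congruent
modulo $2$ are invisible to each other.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $C$ be given by Lemma~\ref{grid} for the constant $N$ of this section. If (a) fails, then $P$
contains an $N$-grid. The transformation of Lemma~\ref{proj} maps $P^0$ to infinity, and it
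satisfies (b) by Lemmas~\ref{plus} and \ref{minus}.
\end{proof}

\begin{theorem}\label{main}
Point visibility graphs with clique number at most four have bounded chromatic number. Moreover,
such a graph is $6$-colourable unless its point set is covered by $C$ lines.
\end{theorem}
\begin{proof}
The points on any line induce a path, so they can be coloured with two colours. In case (a) of
Theorem~\ref{structure}, this gives $\chi\le2C$. In case (b), we colour the lattice points by
their four classes modulo $2$, as in \cite{kpw}. The remaining points are collinear, and we give
them two further colours.
\end{proof}

\begin{cor}
The visibility graph of a finite set in $\R^d$ with no five mutually visible points has chromatic
number at most $\max(2C,6)$, for every $d$.
\end{cor}
\begin{proof}
A generic linear map to the plane is injective on the set and keeps non-collinear triples
non-collinear. So it does not change the visibility graph.
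\end{proof}

\section{Concluding remarks}\label{secconcl}

We have shown that a point set with no five mutually visible points is confined either to a
bounded number of lines, or to a projective image of the lattice and its line at infinity.
Consequently, its PVG can be coloured with a bounded number of colours. The constant $C$ can be
computed from the proof, but it is very large, and we have not determined the best bound on
$\chi$. By the example of Diwan and Roy \cite{dr}, the best bound is at least $6$. By
Theorem~\ref{main}, it is equal to $6$ unless some set on at most $C$ lines needs more colours.
Our arguments use the absence of five mutually visible points at every stage, and they do not
apply to clique number five.

\end{document}
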